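\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmC}{Theorem C}

\newenvironment{enumeratei}{\begin{enumerate}[\upshape (a)]}{\end{enumerate}}

\def\irr#1{{\rm Irr}(#1)}
\def\cd#1{{\rm cd}(#1)}
\def\cent#1#2{{\bf C}_{#1}(#2)}
\def\X#1#2{{\rm X}_{#1}(#2)}
\def\Vs#1{{\rm V}_{\sigma'}(#1)}
\newcommand{\F}{{\mathbb F}}
\newcommand{\K}{{\mathbb K}}

\begin{document}

\title[Bounding the number of character degrees]{Bounding the number of character degrees\\ of a solvable group by their common divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{20C15}

\begin{abstract}
For a finite group $G$, let $\cd G$ be the set of its irreducible character degrees, and let $\kappa(G)$ be the largest number of members of $\cd G$ that are divisible by one prime. D. Benjamin suggested that $|\cd G|\leq 3\kappa(G)$ when $G$ is solvable and non-abelian. We show that no linear bound holds: there are solvable groups with $\kappa(G)$ arbitrarily large and $|\cd G|\geq\frac1{34}\kappa(G)(\log_2\kappa(G))^{1/3}$. In the other direction, we improve Benjamin's quadratic bound for solvable groups to $|\cd G|\leq C\kappa(G)(\log_2 2\kappa(G))^2$. The same method shows that a solvable group satisfying the $n$-prime hypothesis has at most $n^{O(n)}$ character degrees, which settles a problem stated by J. Hamblin and M.L. Lewis.
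\end{abstract}

\maketitle

\section{Introduction}

Let $\cd G$ be the set of the irreducible complex character degrees of a finite group $G$, and define
\[\kappa(G)=\max_{p\ {\rm prime}}|\{d\in\cd G : p\mid d\}|.\]
This number is positive precisely when $G$ is non-abelian.

The way in which primes are distributed among character degrees has been studied extensively; see \cite{Lew} for an overview. Huppert's $\rho$-$\sigma$ problem asks for a degree that is divisible by many primes. Its \emph{dual} asks for a prime that divides many degrees, that is, for a bound on $|\cd G|$ in terms of $\kappa(G)$. D. Benjamin proves in \cite{Ben} that a quadratic bound holds for solvable groups, and G. Malle and A. Moret\'o prove in \cite{MM} that a bound exists for all finite groups. Benjamin also suggests that
\begin{equation}\label{conj}
|\cd G|\leq 3\kappa(G)
\end{equation}
for every non-abelian solvable group $G$, and verifies this for $\kappa(G)\leq 3$. J.K. McVey states \eqref{conj} as a conjecture and proves it for $\kappa(G)=4$ (\cite{McV}). The weaker question of whether there is \emph{any} linear bound, for solvable groups or in general, is recorded as open in the introduction of \cite{Mo1}.

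A related problem restricts the common divisors of two degrees. A group satisfies the \emph{$n$-prime hypothesis} if the greatest common divisor of any two distinct degrees has at most $n$ prime factors, counted with multiplicity. A solvable group with this property has at most $3$ degrees if $n=0$, at most $9$ if $n=1$ (M.L. Lewis, \cite{Le1}), and at most $462515$ if $n=2$ (J. Hamblin and Lewis, \cite{Ham,HL}). The existence of a bound for every $n$ is left open in \cite{HL}. The following familiar groups give lower bounds for both problems.

\begin{example}\label{ex}
Let $p$ and $q$ be odd primes with $q\mid p-1$. The extraspecial group of order $p^3$ and exponent $p$ has an automorphism of order $q$ whose fixed points form the centre, and the resulting semidirect product has degree set $\{1,p,q\}$. Let $G$ be a direct product of $n+1$ such groups, of pairwise coprime orders. Then $|\cd G|=3^{n+1}$ and $\kappa(G)=3^n$, so equality holds in \eqref{conj}. Moreover, $G$ satisfies the $n$-prime hypothesis.
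\end{example}

Our main result shows that \eqref{conj} is false, and that it remains false if $3$ is replaced by any other constant.

\begin{ThmA}
For every integer $m\geq 2$ there exists a finite group $G$, whose derived subgroup is nilpotent of class at most $2$, such that
\[|\cd G|\geq\frac m4\,\kappa(G)\qquad\text{and}\qquad m\leq\kappa(G)\leq 2^{600m^3}.\]
\end{ThmA}

These groups satisfy $|\cd G|\geq\frac1{34}\kappa(G)(\log\kappa(G))^{1/3}$, where logarithms are always to base $2$, and they can be chosen of odd order. On the other hand, in a solvable group linearity can fail only by a power of a logarithm.

\begin{ThmB}
Let $G$ be a finite non-abelian solvable group of Fitting height $h$, and write $\kappa=\kappa(G)$. Then
\begin{enumeratei}
\item $|\cd G|\leq 16h\kappa\log(16h\kappa)$;
\item $|\cd G|\leq C\kappa(\log 2\kappa)^2$, where $C$ is an absolute constant.
\end{enumeratei}
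\end{ThmB}

Thus the best possible bound for solvable groups has the form $\kappa^{1+o(1)}$, but it is not linear. We do not determine the exact power of the logarithm. The argument for Theorem~B also solves the second problem.

\begin{ThmC}
There is an absolute constant $C$ such that, for all $n\geq 2$, every finite solvable group $G$ satisfying the $n$-prime hypothesis has $|\cd G|\leq n^{Cn}$.
\end{ThmC}

By Example~\ref{ex}, any such bound must be at least exponential in $n$. We make no claim to improve the numerical bound of \cite{HL} for $n=2$.

A related idea is used by Z. Akhlaghi, S. Dolfi, E. Pacifici and L. Sanus in \cite{ADPS} to compare the number of vertices of the degree graph with its clique number. Degrees coming from commuting normal subgroups multiply, and this gives both their upper bound and, through products of many groups with nearly disjoint sets of primes, their examples. They also point out that the rule can fail when two factors are glued along the centre: the central product of ${\rm SL}_2(5)$ and $Q_8$ has no degree divisible by $10$ (see \cite[Proposition~2.4]{ADPS} and the remark after it). In Theorem~A a similar exception occurs at every prime. We glue many groups so that each of $m$ blocks of primes yields a large number of degrees, while two blocks together yield few. For Theorems~B and~C we prove that enough multiplicativity survives in any solvable group, even if the degrees are required to avoid prescribed primes (Proposition~\ref{key}).

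Some ideas come from earlier work. Proposition~\ref{key}(a) is in the spirit of a question of Moret\'o on characters of $\pi$-degree (\cite[Section~5]{Mo2}). Lemma~\ref{visible}(b) is close to the results of G. Navarro and T. Wolf in \cite{NW}, and we include a direct proof. The use of minimal transversals follows E. Knill's argument for union-closed families (\cite{Kn}). Finally, the Fitting height is controlled by a theorem of T.M. Keller (\cite{Ke}), which was applied to the analogous problem for codegrees in \cite{Mo1}.

From now on all groups are finite. The classification of finite simple groups is not used.

\section{The results}

Our reference for character theory is \cite{Is}. We write $\pi(d)$ for the set of prime divisors of an integer $d$, and $[n]$ for $\{1,\dots,n\}$. The first two lemmas prepare the construction for Theorem~A, beginning with the gluing.

\begin{lemma}\label{glue}
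Let $\Pi$ be a finite set of primes, and let $H=\prod_{p\in\Pi}H_p$, where $H_p$ is a $p$-group whose derived subgroup is central and elementary abelian. Let $\Gamma$ be a finite set with a surjection $\ell:\Gamma\to\Pi$. For each $g\in\Gamma$, let $\alpha_g$ be a linear character of $H$ whose order is not divisible by $\ell(g)$. For $\Sigma\subseteq\Gamma$, set
\[H(\Sigma)=\bigcap_{g\in\Sigma}\ker\alpha_g,\qquad H_p(\Sigma)=H(\Sigma)\cap H_p,\]
with $H(\emptyset)=H$. Then there exist integers $e_p$ with $p^{e_p}>|H_p|$, and a group $G$ with $G'$ nilpotent of class at most $2$, such that $\cd G$ consists precisely of the numbers
\begin{equation}\label{deg}
|H:H(\Sigma)|\cdot\prod_{p\in T}p^{e_p}d_p,
\end{equation}
where $T\subseteq\Pi$, $\Sigma\subseteq\Gamma$, $\ell(\Sigma)\cap T=\emptyset$, and $d_p\in\cd{H_p(\Sigma)}$ for $p\in T$.
\end{lemma}

\begin{proof}
For $p\in\Pi$, choose a finite field $\K_p$ of characteristic $p$ which has more than $|H_p|$ elements and contains a primitive root of unity of order $|H:H_p|$. Let $E_p$ be the group of triples $(x,y,z)$, where $x,y\in\K_p^{\,\ell^{-1}(p)}$ and $z\in\K_p$, with multiplication
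\[(x,y,z)(x',y',z')=\Big(x+x',\ y+y',\ z+z'+\sum_gx_gy'_g\Big).\]
The subgroup $Z_p=\{(0,0,z)\}$ is both the centre and the derived subgroup of $E_p$, and the commutators of any non-central element fill $Z_p$. Hence each non-principal character of $Z_p$ lies under a unique irreducible character of $E_p$. These are the non-linear irreducible characters of $E_p$, and we define $p^{e_p}$ as their common degree $|\K_p|^{|\ell^{-1}(p)|}$.

For $g\in\ell^{-1}(p)$, take a homomorphism $a_g:H\to\K_p^\times$ with the same kernel as $\alpha_g$. Let $v\in H$ act on $E_p$ by multiplying $x_g$ by $a_g(v)$ and $y_g$ by $a_g(v)^{-1}$, and fixing $z$. Both $H_p$ and $H'$ act trivially on $E_p$. Set $E=\prod E_p$, $Z=\prod Z_p$ and $\widehat G=E\rtimes H$, so that $Z\times H'$ is central in $\widehat G$. Choose an embedding $\iota:H'\to Z$; it maps $H_p'$ onto a proper subgroup of $Z_p$. We define
\[G=\widehat G/W,\qquad W=\{\iota(v)v^{-1}:v\in H'\}.\]
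As $\widehat G/EW\simeq H/H'$, the group $G'$ lies in the image of $E$, which has class $2$.

Let $\theta=\prod\theta_p\in\irr E$, and let $T$ be the set of primes $p$ with $\theta_p$ non-linear. For $p\in T$, the character $\theta_p$ is $H$-invariant. For $p\notin T$, it is a character of $E_p/Z_p$, which is a direct sum of planes $\{(x_g,y_g)\}$ indexed by $g\in\ell^{-1}(p)$. Let $\Sigma$ be the set of those $g\in\Gamma$ such that $\ell(g)\notin T$ and $\theta_{\ell(g)}$ is non-trivial on the $g$-th plane. Then the stabilizer of $\theta$ in $H$ is $H(\Sigma)$. Every pair $(T,\Sigma)$ with $\ell(\Sigma)\cap T=\emptyset$ arises in this way, with an arbitrary choice of the non-linear characters $\theta_p$ for $p\in T$.

If $p\in T$, then $\theta_p$ extends to $E_p\rtimes(H/H_pH')$, in which $E_p$ is a normal Sylow subgroup. If $p\notin T$, then $\theta_p$ extends to a linear character of $E_p\rtimes H(\Sigma)$ that is trivial on $H(\Sigma)$. Multiplying these extensions, we get an extension $\widehat\theta$ of $\theta$ to $EH(\Sigma)$ with $H'$ in its kernel. By Gallagher's theorem and the Clifford correspondence, the irreducible characters of $\widehat G$ over $\theta$ are the characters $(\widehat\theta\psi)^{\widehat G}$ with $\psi=\prod\psi_p\in\irr{H(\Sigma)}$.

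Such a character has $W$ in its kernel if and only if, for every $p$, the central character of $\theta_p$ composed with $\iota$ agrees on $H_p'$ with the central character of $\psi_p$. For $p\notin T$ this means that $H_p'\leq\ker\psi_p$, which forces $\psi_p$ to be linear and is satisfied by the principal character. For $p\in T$, any $\psi_p$ satisfies the condition for a suitable non-linear $\theta_p$, because every linear character of $\iota(H_p')$ extends to a non-principal character of $Z_p$. This gives \eqref{deg}.
\end{proof}

Next we describe the $p$-groups to be glued. Let $I$ be a finite set, and suppose that each $i\in I$ is assigned a \emph{position} $(a_i,b_i)\in[n]\times[n]$, repetitions being allowed. For $x\in\F_p^I$ set $\tau(x)=\sum_ix_i\varepsilon_{a_ib_i}$, where the $\varepsilon_{ab}$ are the $n\times n$ matrix units. Let $x$ act on $\F_p^n\oplus\F_p^n$ by $(y,z)\mapsto(y,z+\tau(x)y)$, and define
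\[U_p(I)=(\F_p^n\oplus\F_p^n)\rtimes\F_p^I.\]
The derived subgroup of $U_p(I)$ lies in $0\oplus\F_p^n$, so it is central and elementary abelian. For $i\in I$, we fix a linear character $\xi_{p,i}$ of $U_p(I)$ whose kernel is given by $x_i=0$. If $J\subseteq I$, then $\bigcap_{i\in J}\ker\xi_{p,i}=U_p(I\setminus J)$.

\begin{lemma}\label{pattern}
The degrees of $U_p(I)$ are the numbers $p^{\nu(A)}$ for $A\subseteq[n]$, where $\nu(A)=|\{b_i: i\in I,\ a_i\in A\}|$. In particular, the set of exponents does not depend on $p$, and it is contained in $\{0,1,\dots,n\}$. It equals $\{0,1,\dots,n\}$ if the positions that occur are exactly the diagonal ones, and it equals $\{0,n\}$ if all positions occur.
\end{lemma}

\begin{proof}
As $U_p(I)$ is a semidirect product of two abelian groups, its degrees are the orbit sizes of $\F_p^I$ on $\irr{\F_p^n\oplus\F_p^n}$. Identify these characters with pairs $(v,w)$ of row vectors. The orbit of $(v,w)$ is $\{(v+w\tau(x),w):x\in\F_p^I\}$. If $A$ is the support of $w$, then the vectors $w\tau(x)$ are exactly those supported in $\{b_i:a_i\in A\}$.
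\end{proof}

We turn to the tools for Theorems~B and~C. Until the end of Proposition~\ref{key}, the group $G$ is solvable. Given a Hall subgroup $J$ of $G$ and $A\trianglelefteq G$, set
\[\X JA=\{\theta\in\irr A:\ \theta(1)\text{ is coprime to }|J|\text{ and }\theta\text{ extends to }AJ\}.\]
For normal subgroups $A\leq B$ of $G$, the set $\X J{B/A}$ is formed in $G/A$ with respect to $JA/A$.

We need a standard extension criterion. \emph{If $A\trianglelefteq Y$, $\theta\in\irr A$, and some character of $Y$ restricts to $e\theta$ with $e$ coprime to $|Y:A|$, then $\theta$ extends to $Y$.} Indeed, let $P/A$ be a non-trivial Sylow $p$-subgroup of $Y/A$. The irreducible constituents on $P$ of the given character have degrees of the form $p^a\theta(1)$, so one of them extends $\theta$. Now \cite[Corollary~11.31]{Is} applies.

\begin{lemma}\label{updown}
Let $J$ be a Hall subgroup of $G$, and let $A\leq B$ be normal subgroups of $G$.
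\begin{enumeratei}
\item If $\varphi\in\X JB$, then $\varphi_A$ has a $J$-invariant irreducible constituent, and every such constituent belongs to $\X JA$.
\item Suppose that $B/A$ is a chief factor of $G$, and let $\theta\in\X JA$. Then some $\varphi\in\X JB$ lies over $\theta$. If $\varphi,\varphi'\in\X JB$ both lie over $\theta$, then $\varphi'=\varphi\nu$ for some $\nu\in\X J{B/A}$.
\item Every member of $\X JA$ lies under a member of $\X JG$.
\end{enumeratei}
\end{lemma}

\begin{proof}
For (a), replacing $G$ by $BJ$ and $\varphi$ by an extension, we may assume $B=G$. If $\theta$ is an irreducible constituent of $\varphi_A$, then $|G:I_G(\theta)|$ and $[\varphi_A,\theta]$ are coprime to $|J|$. By Hall's theorem, some conjugate of $\theta$ is $J$-invariant. If $\theta$ is $J$-invariant, we restrict the Clifford correspondent of $\varphi$ to $AJ$ and apply the extension criterion.

For (b), let $B/A$ be a $q$-group. If $q$ divides $|J|$, then $B\leq AJ$, and an extension of $\theta$ to $AJ$ restricts to a member of $\X JB$. Any two members of $\X JB$ over $\theta$ have $q'$-degree, so they restrict to $\theta$. By Gallagher's theorem, their extensions to $BJ$ differ by a linear character of $BJ/A$, as required.

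If $q$ does not divide $|J|$, we use the transitive action of $\irr{B/A}$ on $\irr{B|\theta}$ by multiplication. By Glauberman's lemma (\cite[13.8, 13.9]{Is}), there is a $J$-invariant $\varphi\in\irr{B|\theta}$, and any two of these differ by a $J$-invariant member of $\irr{B/A}$. The latter extends to $BJ/A$ by coprimality. The degree of $\varphi$ is coprime to $|J|$, so it remains to extend $\varphi$. Let $\widehat\theta$ extend $\theta$ to $AJ$. Since $B\cap AJ=A$, the character $\widehat\theta^{BJ}$ restricts to $\theta^B$. Its part over $\varphi$ is a character of $BJ$ restricting to $e\varphi$, where $e=[\varphi_A,\theta]$ is a power of $q$. Hence $\varphi$ extends to $BJ$.

Part (c) follows by applying (b) along a chief series.
\end{proof}

Now fix a set of primes $\sigma$ and a Hall $\sigma$-subgroup $H$ of $G$. We denote by $\Vs G$ the set of primes dividing the degree of some member of $\X HG$, that is, dividing some $\sigma'$-number in $\cd G$. For a prime $s\notin\sigma$, an \emph{$s$-enlargement} of $H$ is a Hall $(\sigma\cup\{s\})$-subgroup $K$ of $G$ containing $H$. Clearly $\X KA\subseteq\X HA$ for all $A\trianglelefteq G$, and $s\notin\Vs G$ if and only if $\X KG=\X HG$.

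\begin{lemma}\label{half}
Let $P$ be a normal $q$-subgroup of $G$. There is a non-empty set $Y\subseteq\X HP$ with the following property. Let $K$ be an $s$-enlargement of $H$, for any prime $s\notin\sigma\cup\{q\}$. If $\X KP\neq\X HP$, or if $q\notin\sigma$ and $\cent PK\neq\cent PH$, then $|Y\cap\X KP|\leq|Y|/2$.
\end{lemma}

\begin{proof}
If $q\in\sigma$, then $\X HP$ is a group of linear characters and $\X KP$ is a subgroup of it, so we take $Y=\X HP$.

Assume $q\notin\sigma$. Then $\X HP$ and $\X KP$ are just the sets of $H$-invariant and $K$-invariant irreducible characters of $P$. Set $C=\cent PH$, and denote by $*$ the Glauberman correspondence for the action of $H$, on $P$ as well as on its $H$-invariant normal subgroups. This correspondence preserves the relation of lying over (\cite[Theorem~13.29]{Is}) and, by its construction, it commutes with multiplication by $H$-invariant linear characters. Define
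\[Y=\{\varphi\in\X HP:\ \varphi^*\text{ is linear}\}.\]
If $\cent PK=C$, then $\X KP$ and $\X HP$ both have $|\irr C|$ elements, so they coincide. We may therefore assume $\cent PK<C$. Since $C$ is a $q$-group, it has a non-principal linear character $\mu_0$ with $\cent PK\leq\ker\mu_0$. It suffices to show that there are no $\varphi_1,\varphi_2\in Y\cap\X KP$ with $\varphi_2^*=\varphi_1^*\mu_0$.

Suppose that such characters exist. Choose a chief factor $B/A$ of $G$, with $B\leq P$, such that $\mu_0$ is trivial on $C\cap A$ but not on $C\cap B$. By Lemma~\ref{updown}(a), for $i=1,2$ there are $\beta_i\in\X KB$ under $\varphi_i$ and $\theta_i\in\X KA$ under $\beta_i$. Then $\beta_i^*$ and $\theta_i^*$ are the restrictions of $\varphi_i^*$ to $C\cap B$ and $C\cap A$. Hence $\theta_1=\theta_2$, and Lemma~\ref{updown}(b) gives $\beta_2=\beta_1\nu$ for a $K$-invariant linear character $\nu$ of $B$. It follows that $\nu$ agrees with $\mu_0$ on $C\cap B$. Thus $\nu$ is trivial on $\cent BK[B,K]=B$, and so $\mu_0$ is trivial on $C\cap B$, a contradiction.
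\end{proof}

\begin{lemma}\label{visible}
Let $s\notin\sigma$ be a prime, $K$ an $s$-enlargement of $H$, and $A\trianglelefteq G$.
\begin{enumeratei}
\item If $s\notin\Vs{G/A}$ and $\theta\in\X HA\setminus\X KA$, then $s$ divides the degree of every member of $\X HG$ lying over $\theta$.
\item If $s\notin\Vs G$, then $K$ is the only $s$-enlargement of $H$, and $\X KA=\X HA$.
\item If $s\in\Vs G\setminus\Vs{G/A}$, then $\X KA\neq\X HA$.
\end{enumeratei}
\end{lemma}

\begin{proof}
We begin with an observation.

\smallskip
\noindent$(\dagger)$ \emph{If $HA/A$ has a unique $s$-enlargement in $G/A$, and $\theta\in\X HA$ lies under a member of $\X KG$, then $\theta\in\X KA$.}
\smallskip

\noindent Indeed, $I_G(\theta)$ contains $H$ and has index coprime to $|K|$, so it contains an $s$-enlargement $K_1$ of $H$. As $K_1A=KA$, the character $\theta$ is $K$-invariant, and Lemma~\ref{updown}(a) applies.

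We prove the uniqueness in (b) by induction on $|G|$. Let $K_1$ be an $s$-enlargement of $H$, and let $P$ be a minimal normal subgroup of $G$, say a $q$-group. By induction, $HP/P$ has a unique $s$-enlargement, so $K_1P=KP$. If $q\in\sigma\cup\{s\}$, this says that $K_1=K$. Otherwise $K_1=K^x$ for some $x\in P$. For $y\in H$ we have $y^{-1}xyx^{-1}\in K\cap P=1$, whence $x\in\cent PH$. Since $\X HG=\X KG$, Lemma~\ref{updown}(c) and $(\dagger)$ give $\X HP=\X KP$. Then $\cent PH=\cent PK$ by Lemma~\ref{half}, and $K_1=K$.

Applying this uniqueness to $G/A$, we obtain (a) from $(\dagger)$. The remaining assertion of (b) follows from (a) and Lemma~\ref{updown}(c).

For (c), suppose that $s\notin\Vs{G/A}$ and $\X KA=\X HA$. Let $B/A$ be a chief factor of $G$, and let $\varphi\in\X HB$. By Lemma~\ref{updown}, $\varphi$ lies over some $\theta\in\X HA=\X KA$, there is $\varphi_0\in\X KB$ over $\theta$, and $\varphi=\varphi_0\nu$ with $\nu\in\X H{B/A}$. Part (b), applied to $G/A$, gives $\nu\in\X K{B/A}$, so $\varphi\in\X KB$. Thus $\X KB=\X HB$. Continuing along a chief series we reach $\X KG=\X HG$, that is, $s\notin\Vs G$.
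\end{proof}

We call a set of primes $S$ \emph{separated} (for $G$) if, for every $s\in S$, there is $d\in\cd G$ with $\pi(d)\cap S=\{s\}$. The next result is the common core of Theorems~B and~C.

\begin{proposition}\label{key}
Let $G$ be a solvable group of Fitting height $h\geq1$.
\begin{enumeratei}
\item If $\sigma$ is a set of primes and $T\subseteq\Vs G$, then some $\sigma'$-number in $\cd G$ is divisible by at least $|T|/(3h)$ primes of $T$.
\item If $S$ is a separated set of primes, then $|S|\leq 6h\log|\cd G|+1$.
\end{enumeratei}
\end{proposition}

\begin{proof}
Let $1=F_0<\dots<F_h=G$ be the Fitting series of $G$. For some $j<h$, the set
\[T_0=T\cap\big(\Vs{G/F_j}\setminus\Vs{G/F_{j+1}}\big)\]
has at least $|T|/h$ elements. To prove (a), we work in $G/F_j$ and rename it $G$. Thus $G$ has a nilpotent normal subgroup $F$ with $T_0\subseteq\Vs G\setminus\Vs{G/F}$. Let $P_q$ be the Sylow $q$-subgroup of $F$.

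We claim that, for any Hall subgroup $J$ of $G$, a character $\theta=\prod\theta_q\in\irr F$ lies in $\X JF$ if and only if $\theta_q\in\X J{P_q}$ for all $q$. Necessity follows from Lemma~\ref{updown}(a). For sufficiency, let $R$ be the $q$-complement of $F$; it is enough to extend $\theta_q$, viewed as a character of $F/R$, to $FJ/R$. If $q$ does not divide $|J|$, this is possible by coprimality. Otherwise $\theta_q$ is linear and has an extension to $J$ of $q$-power order. This extension is trivial on $J\cap R$, so it defines a character of $JR/R=FJ/R$. The claim follows.

Let $H$ be a Hall $\sigma$-subgroup of $G$, and for $s\in T_0$ let $K_s$ be an $s$-enlargement of $H$. By Lemma~\ref{visible}(c) and the claim, there is a prime $q(s)$ with
\[\X{K_s}{P_{q(s)}}\neq\X H{P_{q(s)}}.\]
Set $T_1=\{s\in T_0:q(s)=s\}$ and $T_2=T_0\setminus T_1$. Choosing $\theta_s\in\X H{P_s}\setminus\X{K_s}{P_s}$ for $s\in T_1$, and the principal character at the other primes, we get a member of $\X HF$ which lies outside $\X{K_s}F$ for all $s\in T_1$. Alternatively, choose each $\theta_q$ uniformly at random in the set $Y$ given for $P_q$ by Lemma~\ref{half}. For each $s\in T_2$, the product lies outside $\X{K_s}F$ with probability at least $1/2$. So some choice does so for at least $|T_2|/2$ primes $s$.

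As $\max\{|T_1|,|T_2|/2\}\geq|T_0|/3$, there is $\theta\in\X HF$ lying outside $\X{K_s}F$ for at least $|T_0|/3$ primes $s\in T_0$. By Lemma~\ref{updown}(c), some $\chi\in\X HG$ lies over $\theta$, and by Lemma~\ref{visible}(a) all these primes divide $\chi(1)$. This proves (a).

For (b), set $a=\lfloor|S|/2\rfloor$. Let $T$ be any subset of $S$ of size $a$, and put $\sigma=S\setminus T$. Since $S$ is separated, $T\subseteq\Vs G$. By (a), there is $d\in\cd G$ such that $\pi(d)\cap S$ is a subset of $T$ of size at least $a/(3h)$. A fixed subset of $S$ of size $b$ is contained in a proportion at most $2^{-b}$ of the subsets of size $a$. Hence $|\cd G|\geq2^{a/(3h)}$, and $|S|\leq2a+1\leq6h\log|\cd G|+1$.
\end{proof}

We are ready to prove the three theorems, which we restate for convenience.

\begin{ThmA}
For every integer $m\geq 2$ there exists a group $G$, whose derived subgroup is nilpotent of class at most $2$, such that $|\cd G|\geq\frac m4\kappa(G)$ and $m\leq\kappa(G)\leq 2^{600m^3}$.
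\end{ThmA}

\begin{proof}
Set
\[r=100m,\qquad t=mr,\qquad n=16^m,\qquad u=2^{20m},\qquad Q=(n+2)^t\,3^{(m-1)r}.\]
Choose any pairwise disjoint sets of primes $M_i$ of size $t$ (for $i\in[m]$) and $N_{ij}$ of size $r$ (for ordered pairs of distinct $i,j\in[m]$). Put
\[\Pi_i=M_i\cup\bigcup_{j\neq i}N_{ij},\qquad L_j=\bigcup_{i\neq j}N_{ij},\qquad\Pi=\bigcup_i\Pi_i.\]
We have $|\Pi|\leq2mt=200m^3\leq2^{6m}$, so $n^2|\Pi|^2\leq u$. Let
\[\Gamma_i=\{i\}\times(\Pi\setminus\Pi_i)\times[n]\times[n],\qquad\Gamma=\bigcup_i\Gamma_i.\]
To $g=(i,p,a,b)\in\Gamma$ we assign the prime $\ell(g)=p$ and the position $(a,b)$. The map $\ell$ is onto $\Pi$ because $m\geq2$. Let $\Delta$ be a further set of $n$ elements, whose positions are the $n$ diagonal ones.

For $p\in M_i$, let $H_p=U_p(\Delta\cup\Gamma_i)$. For $p\in N_{ij}$, let $H_p$ be a non-abelian group of order $p^3$, and let $\beta_p$ be a linear character of $H_p$ of order $p$. Set $H=\prod_{p\in\Pi}H_p$ and, for $g\in\Gamma_j$,
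\[\alpha_g=\prod_{p\in M_j}\xi_{p,g}\cdot\prod_{p\in L_j\setminus\{\ell(g)\}}\beta_p.\]
Since $\ell(g)\notin M_j$, the order of $\alpha_g$ is not divisible by $\ell(g)$. We let $G$ be the group provided by Lemma~\ref{glue} for these data.

For $\Sigma\subseteq\Gamma$ write $\Sigma_i=\Sigma\cap\Gamma_i$. The definitions and Lemma~\ref{pattern} give the following.
\begin{enumerate}[\upshape (i)]
\item If $p\in M_i$, then $H_p(\Sigma)=U_p(\Delta\cup(\Gamma_i\setminus\Sigma_i))$ has index $p^{|\Sigma_i|}$ in $H_p$ and has at most $n+1$ degrees. It has exactly $n+1$ degrees if $\Sigma_i=\Gamma_i$. It has exactly two degrees if some prime of $\Pi\setminus\Pi_i$ lies outside $\ell(\Sigma)$, for then all positions occur in $\Gamma_i\setminus\Sigma_i$.
\item If $p\in N_{ij}$ and $\ell(\Sigma_j)\subseteq\{p\}$, then $H_p(\Sigma)=H_p$ has degrees $1$ and $p$. If $p\in N_{ij}$ and $\ell(\Sigma_j)\not\subseteq\{p\}$, then $H_p(\Sigma)=\ker\beta_p$ is abelian, of index $p$ in $H_p$.
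\end{enumerate}
In particular $|H:H(\Sigma)|=c_1\cdots c_m$, where
\[c_j=\prod_{p\in M_j}p^{|\Sigma_j|}\cdot\prod_{p\in L_j,\ \ell(\Sigma_j)\not\subseteq\{p\}}p.\]
Here $c_j=1$ if $\Sigma_j$ is empty. In general, $c_j$ is determined by $|\Sigma_j|$, by whether $\ell(\Sigma_j)$ is a singleton and, if it is, by its element. Hence $c_j$ takes at most $n^2|\Pi|\cdot|\Pi|\leq u$ values.

We divide the pairs $(T,\Sigma)$ with $\ell(\Sigma)\cap T=\emptyset$ into three classes, and count the numbers \eqref{deg} that each class produces. By the \emph{factor at $p$} we mean $p^{e_p}d_p$ if $p\in T$, and $1$ otherwise.

\smallskip
\emph{First class: $\Sigma=\emptyset$, or $T$ is contained in none of the sets $\Pi_i$.} For every $i$, some prime of $\Pi\setminus\Pi_i$ lies outside $\ell(\Sigma)$. Thus $d_p\in\{1,p^n\}$ for $p\in M_i$, and $d_p\in\{1,p\}$ for $p\in N_{ij}$. The factor at each prime has at most three possible values, so the number of degrees produced is at most
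\[u^m3^{|\Pi|}\leq2^t9^{mt}\leq16^{mt}=n^t\leq Q.\]

\smallskip
\emph{Second class: $T\subseteq\Pi_i$ and $\Sigma\not\subseteq\Gamma_i$, for some $i$.} Fix $i$ and the non-empty set $J=\{j\neq i:\Sigma_j\neq\emptyset\}$. The index $|H:H(\Sigma)|$ takes at most $u^{|J|+1}$ values. The factor at $p$ is $1$ outside $\Pi_i$; it has at most $n+2$ possible values for $p\in M_i$, and at most three for $p\in N_{ij}$. If $j\in J$ and $p\in N_{ij}\cap T$, then $\ell(\Sigma_j)$ is non-empty and does not contain $p$, so $d_p=1$ by (ii). Hence there are only two possible values at the primes of $N_{ij}$ with $j\in J$. As $(2/3)^r\leq2^{-50m}$, the number of degrees for the given $i$ and $J$ is at most
\[u^{|J|+1}(2/3)^{r|J|}Q\leq\big(u^2(2/3)^r\big)^{|J|}Q\leq2^{-10m}Q.\]
There are fewer than $m2^m$ choices for $(i,J)$, so this class also produces at most $Q$ degrees.

\smallskip
\emph{Third class: $T\subseteq\Pi_i$ and $\emptyset\neq\Sigma\subseteq\Gamma_i$, for some $i$.} Let $D_i$ be the set of degrees obtained for a given $i$. Counting as above, $|D_i|\leq uQ$. If $\Sigma=\Gamma_i$, then $T$ can be any subset of $\Pi_i$. By (i) and (ii), the factors then take independently $n+2$ values at each prime of $M_i$, and three values at each other prime of $\Pi_i$. Therefore $|D_i|\geq Q$.

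The members of $D_i$ are divisible by all the primes of $M_i$, and their prime divisors lie in $\Pi_i\cup L_i$. Hence the sets $D_i$ are pairwise disjoint. Moreover, a prime of $M_i$ divides members of $D_i$ only, and a prime of $N_{ij}$ divides members of $D_i$ and $D_j$ only.

We claim that all the $D_i$ have the same size. The $p$-part of \eqref{deg} is $p^{f_p}$ for $p\notin T$ and $p^{e_p+f_p}$ for $p\in T$, where $1\leq p^{f_p}\leq|H_p|<p^{e_p}$. So a degree determines, and is determined by, the set $T$ and the family $(f_p)_{p\in\Pi}$. Given a permutation $\gamma$ of $[m]$, choose a permutation $\widetilde\gamma$ of $\Pi$ mapping $M_i$ onto $M_{\gamma(i)}$ and $N_{ij}$ onto $N_{\gamma(i)\gamma(j)}$. Permute $\Gamma$ by $(i,p,a,b)\mapsto(\gamma(i),\widetilde\gamma(p),a,b)$. By (i), (ii) and the independence of $p$ in Lemma~\ref{pattern}, these permutations carry the data $(T,(f_p))$ arising from $D_i$ bijectively onto those arising from $D_{\gamma(i)}$. This proves the claim.

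\smallskip
Let $\delta$ be the common size of the $D_i$, so that $Q\leq\delta\leq uQ$. Since the three classes cover all pairs, we obtain
\[|\cd G|\geq m\delta\qquad\text{and}\qquad m\leq\delta\leq\kappa(G)\leq2\delta+2Q\leq4\delta.\]
Finally,
\[\log\kappa(G)\leq\log(4uQ)\leq2+20m+100m^2(4m+3)\leq600m^3.\qedhere\]
\end{proof}

For the remaining proofs we use Keller's theorem (\cite{Ke}): there are absolute constants $c'$ and $c''$ such that, for every solvable group $G$ with Fitting subgroup ${\bf F}(G)$, the derived length of $G/{\bf F}(G)$ is at most $c'\log|\cd G|+c''$. Consequently, there is an absolute constant $c\geq1$ such that the Fitting height $h$ of a non-abelian solvable group $G$ satisfies
\begin{equation}\label{keller}
h\leq c\log|\cd G|.
\end{equation}

\begin{ThmB}
Let $G$ be a non-abelian solvable group of Fitting height $h$, and write $\kappa=\kappa(G)$. Then
\begin{enumeratei}
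\item $|\cd G|\leq 16h\kappa\log(16h\kappa)$;
\item $|\cd G|\leq C\kappa(\log 2\kappa)^2$, where $C$ is an absolute constant.
\end{enumeratei}
\end{ThmB}

\begin{proof}[Proof of {\rm (a)}]
Write $D=|\cd G|\geq2$. Let $S$ be a set of primes which is minimal such that every degree other than $1$ is divisible by a member of $S$. By minimality $S$ is separated, and Proposition~\ref{key}(b) yields
\begin{equation}\label{main}
D\leq1+\kappa|S|\leq1+\kappa(6h\log D+1)\leq8h\kappa\log D.
\end{equation}
As $\log D\leq2\sqrt D$, we get $D\leq(16h\kappa)^2$. Substituting this in the right-hand side of \eqref{main} gives (a).
\end{proof}

\begin{proof}[Proof of {\rm (b)}]
By \eqref{keller} and \eqref{main}, we have $D\leq8c\kappa(\log D)^2$. As $(\log D)^2\leq5\sqrt D$, it follows that $D\leq(40c\kappa)^2$. Therefore $D\leq32c\kappa(\log 40c\kappa)^2$, which gives (b).
\end{proof}

\begin{ThmC}
There is an absolute constant $C$ such that, for all $n\geq 2$, every solvable group $G$ satisfying the $n$-prime hypothesis has $|\cd G|\leq n^{Cn}$.
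\end{ThmC}

\begin{proof}
We may assume that $G$ is non-abelian, so that $x=\log|\cd G|\geq1$. By Proposition~\ref{key}(b) and \eqref{keller}, every separated set has at most $w=7cx^2$ elements.

Given a positive integer $a$, consider the degrees having a prime divisor outside $\pi(a)$. Let $S_a$ be a set of primes, disjoint from $\pi(a)$, which is minimal such that each of these degrees is divisible by a member of $S_a$. Then $S_a$ is separated, so $|S_a|\leq w$. Moreover, every degree that is a proper multiple of $a$ is divisible by $ap$ for some $p\in S_a\cup\pi(a)$.

Define $A_0=\{1\}$ and, for $0\leq j\leq n$,
\[A_{j+1}=\{ap:\ a\in A_j,\ p\in S_a\cup\pi(a)\}.\]
The members of $A_j$ have exactly $j$ prime factors, counted with multiplicity, and $|A_j|\leq(w+n)^j$. By the previous paragraph, every degree either belongs to $A_0\cup\dots\cup A_n$ or is a multiple of a member of $A_{n+1}$. By the $n$-prime hypothesis, each member of $A_{n+1}$ divides at most one degree. Hence
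\[|\cd G|\leq\sum_{j=0}^{n+1}(w+n)^j\leq(w+n+1)^{n+1},\]
and so
\[x\leq(n+1)\big(\log(7c+n+1)+2\log x\big).\]
Since $\log x\leq2\sqrt x$, this inequality gives $x=O(n^2)$. Substituting back, we obtain $x=O(n\log n)$, with absolute implied constants, as required.
\end{proof}

\end{document}
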